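\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\emph{#1.}\enspace}
\setlist[enumerate]{leftmargin=2.6em,itemsep=2pt}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Limb}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
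\newtheorem{definition}[theorem]{Definition}
\newcounter{introquestion}
\newenvironment{question}[1]{\par\medskip\noindent\refstepcounter{introquestion}\textbf{Question~\theintroquestion}\ \textnormal{(#1).}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}

\title[Ergodicity Without A Priori Bounds]{Ergodicity of Quadratic Julia Sets Without A Priori Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the ergodicity of planar Lebesgue measure on quadratic Julia sets.
We prove ergodicity whenever the parameter lies in infinitely many limbs of the Mandelbrot set whose rotation numbers have sufficiently large denominators and satisfy the Petersen--Zakeri growth condition.
No restriction is placed on the position of the parameter in these limbs, and no a priori bounds are assumed.
As an application, the Buff--Ch\'eritat construction yields infinitely satellite renormalizable Julia sets of positive area that are ergodic.
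The proof shows that the linearization domain of a repelling cycle occupies a definite proportion of every disk in a nearby Siegel disk.
Its main step is an area estimate for the Schwarzian derivative of the linearizing map.
The ergodicity question for arbitrary quadratic polynomials is not settled here.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Buff and Ch\'eritat \cite{BC} constructed quadratic polynomials whose Julia sets have positive area, and Avila and Lyubich \cite{AL} found further examples among Feigenbaum maps.
For such a polynomial, Lebesgue measure on the Julia set defines a nonsingular dynamical system.
The first question about this system is whether it decomposes.

Write $f_c(z)=z^2+c$, and let $J_c$ and $K_c$ be its Julia set and filled Julia set.
A measurable set $X\subset\C$ is \emph{invariant} if $f_c^{-1}(X)=X$.
We call $f_c$ \emph{ergodic} if every invariant subset of $J_c$ has zero or full area in $J_c$.

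\begin{question}{cf.\ Lyubich's problems on measure and dimension in \cite{Problems}}\label{question:ergodic}
If $J_c$ has positive area, is $f_c$ ergodic?
\end{question}

Lyubich \cite{Lyubich} and Shishikura proved that $J_c$ has zero area unless $f_c$ has an irrationally neutral cycle or is infinitely renormalizable.
In the infinitely renormalizable case, Prado \cite{Prado} proved ergodicity under a priori bounds.
Such bounds are now known for all bounded combinatorial types \cite{DL} and for several unbounded primitive types; see \cite{KKL} and the survey \cite{Dudko}.
In particular, the examples of Avila and Lyubich are ergodic.

The infinitely renormalizable examples of Buff and Ch\'eritat are different.
Their renormalizations are of satellite type with unbounded relative periods, and the moduli of such renormalizations degenerate \cite{BLOT}.
Petersen \cite{Petersen} and Lim \cite{Lim} recently showed, without a priori bounds, that nested intersections of little Julia sets have zero area.
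These results do not decide ergodicity.
To our knowledge, no infinitely renormalizable Julia set of positive area has been shown to be ergodic in the absence of a priori bounds.

Our criterion is combinatorial.
For $C>0$, let $\A_C$ be the set of numbers in $(0,1)$, rational or irrational, with a continued fraction expansion $[a_1,a_2,\dots]$ satisfying
\begin{equation}\label{eq:PZ}
 \log a_j\le C\sqrt j\qquad\text{for all }j.
\end{equation}
This is the condition of Petersen and Zakeri \cite{PZ}.
Almost every irrational number belongs to some $\A_C$, together with all its convergents.
For a hyperbolic component $W$ of the Mandelbrot set and a reduced fraction $p/q\in(0,1)$, write $\Limb_W(p/q)$ for the closed limb attached to $W$ at internal angle $p/q$.

\begin{maintheorem}\label{thm:main}
For each hyperbolic component $W$ and each $C>0$ there is an integer $Q(W,C)$ with the following property.
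Suppose that
\[
 c\in\Limb_{W_j}(p_j/q_j),\qquad p_j/q_j\in\A_{C_j},\qquad q_j\ge Q(W_j,C_j)
\]
for infinitely many distinct hyperbolic components $W_j$.
Then $f_c$ is ergodic.
\end{maintheorem}

The constants $C_j$ may be unbounded.
Nothing is required of the renormalizations between the selected levels.
The parameter may also be arbitrarily close to the root of each limb, as in the constructions of non-locally connected Julia sets by successive satellite bifurcations.

\begin{maintheorem}\label{thm:example}
There is an infinitely satellite renormalizable quadratic polynomial, with relative periods tending to infinity, whose Julia set has positive area and which is ergodic.
It is obtained from the Buff--Ch\'eritat construction whenever the convergents chosen in that construction have sufficiently high order.
\end{maintheorem}

The positivity of the area is the theorem of Buff and Ch\'eritat; the additional conclusion is ergodicity.
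These theorems answer Question~\ref{question:ergodic} only for the stated class of parameters.
We do not treat all infinitely renormalizable combinatorics, and our thresholds $Q(W,C)$ are not effective.
Siegel and Cremer parameters are also not the subject of this paper.

The proof compares invariant sets on the quotient torus of a repelling cycle.
A parameter in $\Limb_W(p/q)$ is close to a Siegel parameter, and most of its filled Julia set lies in preimages of the Siegel disk.
After perturbation, the center of that disk is repelling.
We show that an invariant set occupying half of its quotient torus occupies a definite proportion of every fixed disk in the former Siegel disk.
It is essential that this proportion is an absolute constant, since the Lebesgue density theorem provides no rate.

Near the root of the limb, the return map is close to the flow of $\zeta(\eps+A\zeta^q)\,\partial_\zeta$.
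This model, and the fact that one of its basins has density about one half, are due to Ch\'eritat \cite{Cheritat} and Buff and Ch\'eritat \cite{BC}.
They use it to retain area in a perturbed Siegel disk.
Here we need to control an exact repelling linearizer throughout a limb of an arbitrary component.
We derive the model from Macintyre's method of flat regions \cite{Macintyre} and Fatou's bound on attracting cycles.
The linearizer is then controlled by summing Schwarzian derivatives against area along backward orbits.

Section~\ref{sec:background} collects the known results that we use.
Section~\ref{sec:return} computes the return map, and Section~\ref{sec:linearization} proves the density estimate.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:example} in Section~\ref{sec:application}.

\section{Background}\label{sec:background}

We write $\D_r=\{|\zeta|<r\}$ and $\dens(X,D)=\area(X\cap D)/\area(D)$.
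A quadratic polynomial has at most one non-repelling cycle in $\C$.
If that cycle is attracting or parabolic, the Julia set has zero area \cite{DHOrsay,Lyubich}.
The set $K_c$ depends upper semicontinuously on $c$.
Hence, for every $\eta>0$,
\begin{equation}\label{eq:usc}
 \area(K_c\setminus K_{c_*})<\eta\qquad\text{for all $c$ sufficiently close to }c_*.
\end{equation}

\subsection{Limbs and multipliers}

Let $W$ have period $n$, and let $c_W(t)\in\partial W$ be the parameter at which its cycle has multiplier $e^{2\pi it}$.
We use the following facts \cite{DHOrsay,MilnorOrbits,Hubbard}.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item If $\theta$ is irrational, the multiplier of the continued cycle is a local holomorphic coordinate on the parameter plane at $c_W(\theta)$.
\item The limb $\Limb_W(p/q)$ is a continuum containing its root $c_W(p/q)$.
The cycle continues over the limb.
Away from the root it is repelling, with combinatorial rotation number $p/q$.
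\item (Yoccoz inequality.) Away from the root, the multiplier $\lambda$ has a logarithm $L$ such that $\eps=qL-2\pi ip$ satisfies
\begin{equation}\label{eq:yoccoz}
 \Rea\eps\ge\kappa|\eps|^2,\qquad \kappa=\frac1{2n\log2}.
\end{equation}
In particular, $|\eps|\le1/\kappa$.
\end{enumerate}

\subsection{Siegel parameters}

The denominators of the convergents of an irrational number grow at least exponentially.
Thus \eqref{eq:PZ} gives $\gamma=\gamma(C)>0$ such that
\begin{equation}\label{eq:diophantine}
 |e^{2\pi ij\theta}-1|\ge\gamma/j^2\qquad(j\ge1)
\end{equation}
for all irrational $\theta\in\A_C$.

We need Siegel's theorem in the local form given by the Arnold--Moser iteration; see \cite{CG,Llave}.
Given $\gamma>0$, $0<r<r'$ and $\delta>0$, there is $\eta>0$ with the following property.
Let $\theta$ satisfy \eqref{eq:diophantine}, and let $F$ be holomorphic on $\D_{r'}$, fix $0$ with multiplier $e^{2\pi i\theta}$, and differ from its linear part by at most $\eta$.
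Then $F$ is linearized by a univalent map $h$ on $\D_r$ with $h(0)=0$ and $|h-\mathrm{id}|\le\delta$.

\begin{lemma}\label{lem:null}
If $\theta\in\A_C$ is irrational and $c_*=c_W(\theta)$, then almost every point of $K_{c_*}$ is eventually mapped into the cycle of Siegel disks.
\end{lemma}
\begin{proof}
Every bounded Fatou component is eventually mapped into that cycle, so it suffices to show that $J_{c_*}$ has zero area.
For $P_\theta(z)=e^{2\pi i\theta}z+z^2$, Petersen and Zakeri \cite{PZ} proved that the Julia set has zero area and that the Siegel boundary is a Jordan curve through the critical point.
This settles the case $n=1$.

For $n>1$, the map $f_{c_*}^n$ has a quadratic-like restriction hybrid equivalent to $P_\theta$ \cite{DH,MilnorOrbits}.
The postcritical set is the union of the $n$ Siegel boundaries.
These are disjoint, because distinct little Julia sets can meet only at a periodic point.
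The orbit of almost every point of $J_{c_*}$ converges to the postcritical set \cite[Theorem~3.9]{McMullen}.
Such an orbit eventually follows the $n$ boundaries cyclically, so some point of it never leaves the domain of the quadratic-like restriction.
That point belongs to the little Julia set, which is a quasiconformal image of the Julia set of $P_\theta$.
This set and its iterated preimages have zero area.
\end{proof}

\subsection{The quotient torus}

Let $\alpha$ be a repelling fixed point of $f_c^n$ with multiplier $\lambda=e^L$.
Its Poincar\'e function $\Pi$ is a nonconstant entire function with $\Pi(0)=\alpha$, $\Pi'(0)\ne0$ and $\Pi(\lambda x)=f_c^n(\Pi(x))$.
If $X$ is invariant, the set
\[
 \widetilde X=\{s\in\C:\Pi(e^s)\in X\}
\]
is periodic under the lattice $\Gamma=L\Z+2\pi i\Z$.

\begin{definition}\label{def:torus}
The \emph{torus density} $\tau(X)$ is the density of $\widetilde X$ in a fundamental domain of $\Gamma$.
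\end{definition}

Rescaling the argument of $\Pi$ translates $\widetilde X$, so $\tau(X)$ is well defined.
Clearly $\tau(X)+\tau(\C\setminus X)=1$.

Suppose that $c\in\Limb_W(p/q)$ and that $L,\eps$ are as in (L3).
Put
\[
 \chi=\Rea L=\frac{\Rea\eps}q.
\]
The lattice $\Gamma$ has covolume $2\pi\chi$, and $\eps$ is a primitive vector because $\gcd(p,q)=1$.
Thus $\Gamma$ lies on lines parallel to $\eps$, with
\begin{equation}\label{eq:spacing}
 \text{spacing $|\eps|$ along each line and distance $2\pi\chi/|\eps|$ between adjacent lines.}
\end{equation}

\section{Return maps near a Siegel parameter}\label{sec:return}

Throughout this section and the next, fix $W$ of period $n$ and $C>0$.
Consider a sequence
\[
 c_k\in\Limb_W(p_k/q_k),\qquad p_k/q_k\in\A_C,\qquad q_k\to\infty,
\]
such that $f_{c_k}$ has no attracting or parabolic cycle.
We suppress the index $k$ when possible and put $\omega=e^{2\pi ip/q}$.
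The symbols $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$.
Their constants may depend on $W$, $C$, the sequence and the fixed radii below.
Constants called \emph{absolute} depend on none of these.

If $p_k/q_k=[a_1,\dots,a_l]$, put $\theta_k=[a_1,\dots,a_l,1,1,\dots]$.
Then $\theta_k\in\A_C$ and $|\theta_k-p_k/q_k|\le q_k^{-2}$.
By \eqref{eq:PZ}, the length $l$ tends to infinity and each partial quotient takes finitely many values.
After passing to a subsequence, we assume that $\theta_k$ converges to an irrational $\theta\in\A_C$.
Set $c_*=c_W(\theta)$.

Choose a small closed parameter disk about $c_*$ on which the multiplier is a coordinate.
The roots of the limbs converge to $c_*$.
By (L3), the part of the $k$th limb connected to its root within this disk cannot reach the boundary of the disk when $k$ is large.
Since the limb is a continuum, it lies in the disk.
Consequently $c_k\to c_*$, and the multiplier at $c_k$ satisfies $|\lambda-\omega|\le2/(\kappa q)$.

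Let $\Delta$ be one of the Siegel disks of $f_{c_*}$, and let $\varphi:\D\to\Delta$ linearize $f_{c_*}^n$.
For a parameter $c(\lambda)$ near $c_*$, let $\alpha(\lambda)$ be the continuation of $\varphi(0)$.

\subsection{A finite-order normal form}

Fix $r_*<1$.

\begin{lemma}\label{lem:normal}
Let $b=1+2/\kappa$.
For large $k$ and $|\lambda-\omega|\le b/q$, there are univalent maps $\varphi_{k,\lambda}$ on a fixed neighborhood of $\overline{\D_{r_*}}$ with the following properties.
They depend holomorphically on $\lambda$, send $0$ to $\alpha(\lambda)$, and converge uniformly to $\varphi$.
The maps $F=\varphi_{k,\lambda}^{-1}\circ f_{c(\lambda)}^n\circ\varphi_{k,\lambda}$ satisfy
\begin{equation}\label{eq:normal}
 F(\zeta)=\lambda\zeta+O(q^{-10}\zeta^2)
\end{equation}
on a fixed neighborhood of $\overline{\D_{r_*}}$.
\end{lemma}
\begin{proof}
Start with the coordinate $\varphi+\alpha(\lambda)-\varphi(0)$ on a disk of radius between $r_*$ and $1$.
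In this coordinate the return maps converge to the rotation by $\theta$ as $c(\lambda)\to c_*$.
Put $\lambda_0=e^{2\pi i\theta_k}$ and $t=\lambda-\lambda_0$.
Siegel's theorem provides a change of coordinate, converging to the identity, which linearizes the map with $t=0$.
The family then has the form
\[
 \lambda\zeta+t^jG(\zeta,t),\qquad G=O(\zeta^2),
\]
with $j=1$.
Here $G$ is uniformly bounded for $t$ in a disk independent of $k$.

By \eqref{eq:diophantine}, the equation
\[
 u(\lambda_0\zeta)-\lambda_0u(\zeta)=G(\zeta,0)
\]
has a solution $u=O(\zeta^2)$ that is uniformly bounded on any smaller disk.
Conjugating by $\zeta+t^ju(\zeta)$ replaces $j$ by $j+1$, after an arbitrarily small decrease of the $\zeta$-disk and a uniform decrease of the $t$-disk.
Repeat this until $j=10$.
Since $t=O(1/q)$ for the parameters in the statement, the result follows.
\end{proof}

Cauchy's estimates give $F'=\lambda+O(q^{-10})$ on $\D_{r_*}$.
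In particular, $F$ is injective there, and its Schwarzian derivative satisfies
\begin{equation}\label{eq:small-schwarzian}
 SF=O(q^{-10}).
\end{equation}

\subsection{The displacement of the \texorpdfstring{$q$}{q}th iterate}

Write $\lambda=\omega e^{\eps/q}$.
In this subsection $\eps$ is any complex number with $|\eps|\le q^{-2}$; the parameter need not lie in the limb.
On each fixed disk $\D_r$ with $r<r_*$, equation~\eqref{eq:normal} gives
\begin{equation}\label{eq:rotation}
 F^j(\zeta)=\omega^j\zeta\bigl(1+O(q^{-2})\bigr)\qquad(0\le j\le q).
\end{equation}
Put
\[
 V(\zeta)=F^q(\zeta)-\zeta.
\]
Both $V$ and $V'$ are $O(q^{-2})$ on $\D_r$.
We need a relative estimate, since $V$ can be exponentially small.

\begin{proposition}\label{prop:displacement}
There are numbers $A=A_k\ne0$ such that, for each fixed $r<r_*$, we have $|A|r^q=O(q^{-9})$ and
\begin{equation}\label{eq:displacement}
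 V(\zeta)=\zeta\Bigl(\eps\bigl(1+o(1)\bigr)+A\zeta^q\bigl(1+o(1)\bigr)\Bigr)
\end{equation}
uniformly for $\zeta\in\overline{\D_r}$ and $|\eps|\le q^{-2}$.
\end{proposition}
\begin{proof}
For $|\lambda-\omega|\le q^{-2}$, the function $F^q(\zeta)/\zeta-\lambda^q$ is $O(q^{-9})$ and is holomorphic in $\lambda$.
Let $P(\zeta)$ be its value at $\lambda=\omega$.
Cauchy's estimate in $\lambda$ gives
\begin{equation}\label{eq:split}
 V(\zeta)=\zeta\bigl(\eps(1+o(1))+P(\zeta)\bigr),\qquad P=O(q^{-9}).
\end{equation}
The function $P$ is not identically zero, because no iterate of a quadratic polynomial is the identity.
Since $F^q$ commutes with $F$, the order of $P$ at zero is a positive multiple of $q$.
Write $P(\zeta)=\zeta^qU(\zeta)$.
It remains to show that $U$ is asymptotically constant in the relative sense.

\proofstep{The growth of $P$}
Let $\nu(x)$ be the right derivative of the convex function
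\[
 x\longmapsto\log\max_{|\zeta|=e^x}|P(\zeta)|.
\]
It is nondecreasing and at least $q$.
We claim that
\begin{equation}\label{eq:slope}
 \nu(\log r)=(1+o(1))q\qquad\text{for each fixed }r<r_*.
\end{equation}
Otherwise $\nu(\log r)\ge(1+\eta)q$ along a subsequence, for some $\eta>0$.

Put $T=q^{1/4}$ and start at $x=\log r$.
As long as $\nu(x+T/\nu(x))>(1+1/T)\nu(x)$, replace $x$ by $x+T/\nu(x)$.
The total displacement is at most $T(T+1)/q=o(1)$.
For each $k$ the procedure stops, because $\nu$ is bounded on compact intervals.
We obtain $x=\log r+o(1)$ such that
\[
 \nu_0:=\nu(x)\ge(1+\eta)q,\qquad \nu(x+T/\nu_0)\le(1+1/T)\nu_0.
\]
Let $\zeta_0$ be a maximum point of $|P|$ on the circle of radius $\exp(x+T/(2\nu_0))$.
For $|\Rea u|\le T/2$,
\[
 \left|e^{-u}\frac{P(\zeta_0e^{u/\nu_0})}{P(\zeta_0)}\right|\le e^{|\Rea u|/T}.
\]
The function inside the modulus equals one at $u=0$.
By Montel's theorem and the maximum principle, it converges to one locally uniformly on $\C$.

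Now choose the auxiliary parameter with $\eps=|P(\zeta_0)|$.
This is a positive real number smaller than $q^{-2}$.
Along a subsequence, \eqref{eq:split} gives
\[
 \frac{V(\zeta)}{\eps\zeta}\longrightarrow1+\beta e^u,
 \qquad \zeta=\zeta_0e^{u/\nu_0},\quad|\beta|=1.
\]
Two consecutive zeros of the limit give zeros $\zeta_1,\zeta_2$ of $V$ with
\[
 \zeta_2/\zeta_1=e^{(2\pi i+o(1))/\nu_0},\qquad
 V'(\zeta_1),\ V'(\zeta_2)=-\nu_0\eps\,(1+o(1)).
\]
Since $V'=o(1)$, both are attracting fixed points of $F^q$.
Their angular distance is smaller than $2\pi/((1+\eta/2)q)$.
By \eqref{eq:rotation}, they belong to different cycles of $F$.

They also belong to different cycles of the quadratic polynomial.
Indeed, for $0<i<n$, the $i$th image of $\varphi_{k,\lambda}(\D_{r_*})$ lies in a Siegel disk of $f_{c_*}$ other than $\Delta$ when $k$ is large.
A quadratic polynomial cannot have two attracting cycles in $\C$.
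This proves \eqref{eq:slope}.

\proofstep{Approximate rotational symmetry}
Take $\lambda=\omega$, so that $V=\zeta^{q+1}U$.
Fix $r<r_*$ and put $m=\max_{|\zeta|=r}|U|$.
Applying \eqref{eq:slope} at a larger radius shows that, for each fixed $T>0$,
\begin{equation}\label{eq:slow-growth}
 \max_{|\zeta|\le re^{T/q}}|U|=(1+o(1))m.
\end{equation}
Commutation gives
\[
 V(F(\zeta))=F(F^q(\zeta))-F(\zeta)=\bigl(\omega+O(q^{-10})\bigr)V(\zeta).
\]
Also $F(\zeta)^{q+1}=\omega\zeta^{q+1}(1+O(q^{-9}))$.
Therefore $U(F(\zeta))=U(\zeta)(1+O(q^{-9}))$.
By \eqref{eq:slow-growth} and Cauchy's estimate, $U'=O(qm)$ on $|\zeta|\le re^{1/q}$.
It follows that
\[
 |U(\omega\zeta)-U(\zeta)|=O(q^{-9}m)\qquad(|\zeta|\le r).
\]

The average of $U$ over the $q$ rotations has the form $U_0(\zeta^q)$.
It differs from $U$ by $O(q^{-8}m)$ on $\overline{\D_r}$.
By \eqref{eq:slow-growth}, we have $|U_0(w)|\le(1+o(1))m$ for $|w|\le r^qe^T$.
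Schwarz's lemma gives $|U_0(w)-U(0)|\le3e^{-T}m$ for $|w|\le r^q$.
Since $T$ is arbitrary, $U-U(0)=o(m)$ on $\overline{\D_r}$.
Thus $A=U(0)$ is nonzero and $U=A(1+o(1))$.
Together with \eqref{eq:split}, this proves the proposition.
\end{proof}

\subsection{An index estimate}

We return to the parameters $c_k$.
The Yoccoz inequality bounds $\Rea(1/\eps)$ from below.
The absence of attracting cycles gives an upper bound, through the holomorphic index formula \cite[\S12]{MilnorBook}.

\begin{lemma}\label{lem:index}
Suppose that $|\eps|\le q^{-2}$, that $r<r_*$ is fixed, and that $|A|r^q/|\eps|\to\infty$.
Then, for large $k$,
\[
 \Rea\frac1\eps\le q+\frac2{|A|r^q}.
\]
\end{lemma}
\begin{proof}
On $|\zeta|=r$ we have $|V|\ge|A|r^{q+1}/2$.
By \eqref{eq:displacement} and Rouch\'e's theorem, $V$ has $q+1$ zeros in $\D_r$.
One is the origin.
If $\zeta_1^q=-\eps/A$ and $\zeta=\zeta_1e^{u/q}$, then $V(\zeta)/(\eps\zeta)\to1-e^u$.
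Hence the other zeros are simple, one near each such $\zeta_1$.

Their multipliers $\mu_1,\dots,\mu_q$ under $F^q$ satisfy $\mu_j\ne1$ and $|\mu_j|\ge1$.
Therefore $\Rea\bigl(1/(1-\mu_j)\bigr)\le1/2$.
The residue theorem gives
\[
 \left|\frac1{1-e^\eps}+\sum_{j=1}^q\frac1{1-\mu_j}\right|
 =\left|\frac1{2\pi i}\int_{|\zeta|=r}\frac{\mathrm d\zeta}{V(\zeta)}\right|
 \le\frac2{|A|r^q}.
\]
Take real parts and use $1/(1-e^\eps)=-1/\eps+1/2+o(1)$.
\end{proof}

\section{The linearization domain}\label{sec:linearization}

From now on, $F$ and $\varphi_k=\varphi_{k,\lambda}$ refer to the parameter $c_k$.
Let $\psi$ be the local linearizer of $F$, normalized by
\[
 \psi(0)=0,\qquad\psi'(0)=1,\qquad\psi(\lambda x)=F(\psi(x)).
\]
The composition $\varphi_k\circ\psi$ is a restriction of a Poincar\'e function.

\subsection{An area estimate for the Schwarzian derivative}

In this subsection assume that $|\eps|\le q^{-2}$, and fix $r<r_*$.
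Let $R$ be the largest radius for which $\psi$ extends to a holomorphic map $\D_R\to\D_r$.
It is finite by Liouville's theorem.
The functional equation extends $\psi$ to $\D_{|\lambda|R}$.
By maximality, $|\psi|=r$ at some point of $\partial\D_R$.

The map $\psi$ is univalent on $\D_R$.
Indeed, if $\psi(x)=\psi(x')$, injectivity of $F$ gives $\psi(x\lambda^{-j})=\psi(x'\lambda^{-j})$ for every $j$, and $\psi$ is injective near zero.
Put
\[
 \Psi(s)=\psi(Re^s),\qquad H=H(s)=-\Rea s>0.
\]
Then $\Psi$ is univalent on the half-cylinder $\{H>0\}/2\pi i\Z$.
Wherever both arguments lie in the half-plane,
\[
 \Psi(s+L)=F(\Psi(s)),\qquad \Psi(s+\eps)=\Psi(s)+V(\Psi(s)).
\]
Koebe's distortion theorem therefore gives
\begin{equation}\label{eq:koebe}
 \frac{V(\Psi(s))}{\eps}=\Psi'(s)\left(1+O\Bigl(\frac{|\eps|}{\min(H,1)}\Bigr)\right)
 \qquad(H\ge2|\eps|),
\end{equation}
with an absolute constant.

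This formula gives no information when $H$ is smaller than $|\eps|$.
We must exclude the possibility that the image reaches $\partial\D_r$ only through a long thin piece coming from that boundary layer.

\begin{lemma}\label{lem:reach}
Let $M$ be a sufficiently large absolute constant.
There is a point $s_1$ with $H(s_1)=M|\eps|$ and $|\Psi(s_1)|=r-o(1)$.
\end{lemma}
\begin{proof}
Choose $s_0$ with $\Rea s_0=0$ and $|\Psi(s_0)|=r$, and put $s_1=s_0-M|\eps|$.
We show that the image of the segment $[s_1,s_0]$ has length $o(1)$.

\proofstep{Summation against area}
Apply the Schwarzian chain rule to $\psi(x)=F^J(\psi(x\lambda^{-J}))$ and let $J\to\infty$.
Since the Schwarzian derivative of the exponential is $-1/2$, this gives
\begin{equation}\label{eq:chain}
 S\Psi(s)=-\frac12+\sum_{j\ge1}SF\bigl(\Psi(s-jL)\bigr)\,\Psi'(s-jL)^2.
\end{equation}
Suppose that $0<H=H(s)\le M|\eps|$.
The disks $B_j$ of radius $H$ about $s-jL$ lie in the half-plane and embed in the half-cylinder.
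Their overlap multiplicity in the half-cylinder is at most the number of points of $\Gamma$ in $\D_{2H}$.
By \eqref{eq:spacing} and \eqref{eq:yoccoz}, this number is at most
\[
 \left(1+\frac{4H}{|\eps|}\right)\left(1+\frac{4H|\eps|}{2\pi\chi}\right)
 \le(1+4M)\left(1+\frac{Mq}\kappa\right)=O(q).
\]
The image of the half-cylinder has area at most $\pi$.
The mean value inequality now gives
\[
 \sum_{j\ge1}|\Psi'(s-jL)|^2
 \le\frac1{\pi H^2}\sum_{j\ge1}\area\Psi(B_j)=\frac{O(q)}{H^2}.
\]
Combining this with \eqref{eq:small-schwarzian} and \eqref{eq:chain}, we obtain, for large $k$,
\begin{equation}\label{eq:schwarzian}
 |S\Psi(s)|\le\frac12+\frac{O(q^{-9})}{H^2}\le\frac1{8H^2}
 \qquad(0<H\le M|\eps|).
\end{equation}

\proofstep{The initial nonlinearity}
Put $N=\Psi''/\Psi'$, and let $B$ be the disk of radius $M|\eps|/2$ about $s_1$.
By Koebe's theorem and \eqref{eq:koebe}, the diameter of $\Psi(B)$ is $O(M|V(\Psi(s_1))|)$.
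Since $V'=o(1)$, it follows that $V\circ\Psi=V(\Psi(s_1))(1+o(1))$ on $B$.
Using \eqref{eq:koebe} again, the oscillation of $\log\Psi'$ on $B$ is at most an absolute multiple of $1/M$, plus $o(1)$.
For a sufficiently large absolute $M$, Cauchy's estimate gives
\begin{equation}\label{eq:initial}
 |N(s_1)|\le\frac1{4M|\eps|}.
\end{equation}

\proofstep{Passage through the boundary layer}
We claim that $|N(s_0-H)|<1/(2H)$ for $0<H\le M|\eps|$.
Otherwise let $H_1$ be the largest value at which equality holds.
The identity $N'=N^2/2+S\Psi$, together with \eqref{eq:schwarzian} and \eqref{eq:initial}, gives
\[
 |N(s_0-H_1)|\le\frac1{4M|\eps|}+\int_{H_1}^{M|\eps|}\frac{\mathrm dH}{4H^2}=\frac1{4H_1},
\]
a contradiction.
Integrating the claimed bound yields
\[
 |\Psi'(s_0-H)|\le|\Psi'(s_1)|\,(M|\eps|/H)^{1/2}.
\]
The length of $\Psi([s_1,s_0])$ is therefore at most
\[
 2M|\eps|\,|\Psi'(s_1)|=O\bigl(|V(\Psi(s_1))|\bigr)=o(1).\qedhere
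\]
\end{proof}

Fix such an $M$, large enough that the factor in parentheses in \eqref{eq:koebe} has modulus between $1/2$ and $2$ whenever $H\ge M|\eps|$.

\subsection{Density of invariant sets}

\begin{proposition}\label{prop:density}
There is an absolute constant $\delta_1>0$ with the following property.
Let $X_k$ be invariant under $f_{c_k}$, with $\tau(X_k)\ge1/2$.
For every round disk $D$ with $\overline D\subset\D_{r_*}\setminus\{0\}$,
\[
 \liminf_{k\to\infty}\dens\bigl(\varphi_k^{-1}(X_k),D\bigr)\ge\delta_1.
\]
\end{proposition}
\begin{proof}
It suffices to prove the bound along a further subsequence of any given subsequence.
Write $Y=\varphi_k^{-1}(X_k)$.
In any logarithmic linearizing coordinate, $Y$ is the restriction of a $\Gamma$-periodic set of density at least $1/2$.

We first observe that $\Gamma$ has fundamental domains of diameter $o(1)$.
Indeed, $\chi\to0$ and $\Ima L\to2\pi\theta$.
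Subtracting a multiple of $L$ moves any point to within $\chi$ of the imaginary axis.
Since $\theta$ is irrational, a bounded number of further multiples of $L$, reduced modulo $2\pi i$, approximate that point to any prescribed accuracy.
Thus the Voronoi cells of $\Gamma$ shrink.
Consequently, for a fixed disk $D'$ with $\overline{D'}\subset\D_r\setminus\{0\}$,
\begin{equation}\label{eq:linear-case}
 \psi\to\mathrm{id}\text{ locally uniformly on }\D_r
 \quad\Longrightarrow\quad\dens(Y,D')\ge\tfrac12-o(1).
\end{equation}

\proofstep{Parameters away from the root}
Suppose that $|\eps|>q^{-2}$, and choose $r<r_*$ with $\overline D\subset\D_r$.
By \eqref{eq:yoccoz}, $\chi\ge\kappa q^{-5}$.
On a disk slightly larger than $\D_r$, equation~\eqref{eq:normal} gives
\[
 F^{-1}(\zeta)=\lambda^{-1}\zeta\bigl(1+O(q^{-10}|\zeta|)\bigr),
 \qquad|F^{-1}(\zeta)|\le e^{-\chi/2}|\zeta|.
\]
Hence
\[
 \psi^{-1}(\zeta)=\lim_{j\to\infty}\lambda^jF^{-j}(\zeta)
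 =\zeta\bigl(1+O(q^{-10}/\chi)\bigr)=\zeta(1+o(1)),
\]
and \eqref{eq:linear-case} applies to $D$.

For the rest of the proof assume that $|\eps|\le q^{-2}$ and that
\[
 |\eps/A|^{1/q}\longrightarrow\sigma\in[0,\infty].
\]
Let $D$ have center $\zeta_0$ and radius $d<|\zeta_0|$.
The two disks of radius $d/4$ centered at $\zeta_0(1\pm d/(2|\zeta_0|))$ lie in $D$, and the ranges of $|\zeta|$ on their closures are disjoint.
Choose one, $D'$, whose closure avoids the circle $|\zeta|=\sigma$.
It suffices to bound $\dens(Y,D')$ from below by an absolute constant.

\proofstep{The inner region}
Suppose that $\overline{D'}\subset\D_\sigma$.
Choose $r<\min(\sigma,r_*)$ with $\overline{D'}\subset\D_r$, and define $R$ and $\Psi$ using this $r$.
On $\D_r$, Proposition~\ref{prop:displacement} gives $V(\zeta)=\eps\zeta(1+o(1))$.
By \eqref{eq:koebe},
\begin{equation}\label{eq:inner}
 \frac{\Psi'(s)}{\Psi(s)}=1+o(1)+O\Bigl(\frac{|\eps|}{\min(H,1)}\Bigr)
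 \qquad(H\ge M|\eps|).
\end{equation}
Every normal limit $u$ of the bounded maps $x\mapsto\psi(Rx)$ on $\D$ therefore satisfies $xu'(x)=u(x)$.
Thus $u(x)=ax$ for a constant $a$.

Integrate \eqref{eq:inner} from the point $s_1$ of Lemma~\ref{lem:reach} to $s_1-1$.
Since $|\eps|\log(1/|\eps|)\to0$, we obtain $|\Psi(s_1-1)|\to r/e$.
Hence $|a|=r$.
The normalization $\psi'(0)=1$ gives $R\to r$, and $\psi$ converges to the identity on $\D_r$.
Again \eqref{eq:linear-case} applies.

\proofstep{The outer region}
Suppose that $|\zeta|>\sigma$ on $\overline{D'}$.
Choose fixed radii $\sigma<r_1<r_2<r<r_*$ with
\[
 \overline{D'}\subset\{r_1<|\zeta|<r_2\},
\]
and define $\Psi$ using $r$.
All estimates below are uniform for $\varrho\in[r_1,r_2]$.

The curve $t\mapsto\Psi(s_1-t)$, $t\ge0$, starts at modulus $r-o(1)$ and tends to zero.
So there is $s_\varrho$ with $H(s_\varrho)\ge M|\eps|$ and $|\Psi(s_\varrho)|=\varrho$.
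Put
\[
 m=\frac{|A|\varrho^{q+1}}{|\eps|},\qquad
 \rho=\frac{\varrho}{100qm}=\frac{|\eps|}{100q|A|\varrho^q}=o(1).
\]
On the annulus $\bigl|\log(|\zeta|/\varrho)\bigr|\le1/q$, equation~\eqref{eq:displacement} gives $m/3\le|V/\eps|\le3m$.
Consequently
\begin{equation}\label{eq:derivative}
 m/6\le|\Psi'(s)|\le6m
\end{equation}
whenever $H(s)\ge M|\eps|$ and $\Psi(s)$ belongs to that annulus.

Let $B$ be the disk of radius $\rho$ centered at $s_\varrho-\rho$.
It lies in $\{H\ge M|\eps|\}$ and has $s_\varrho$ on its boundary.
Along a segment in $\overline B$ issuing from $s_\varrho$, the image moves by at most
\[
 12m\rho=0.12\,\varrho/q
\]
as long as \eqref{eq:derivative} holds.
It therefore never leaves the annulus, and \eqref{eq:derivative} holds throughout $B$.

We next compare $B$ with the lattice.
By \eqref{eq:spacing}, there is a fundamental parallelogram of diameter at most
\[
 \ell=2|\eps|+\frac{2\pi\chi}{|\eps|}
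 =|\eps|\left(2+\frac{2\pi}q\Rea\frac1\eps\right).
\]
Since $r>\sigma$, Lemma~\ref{lem:index} applies and gives
\[
 \frac\ell\rho=O\bigl(q|A|\varrho^q+(\varrho/r)^q\bigr)=o(1).
\]
Thus $\Psi^{-1}(Y)$ has density at least $1/2-o(1)$ in $B$.
By univalence and \eqref{eq:derivative},
\begin{equation}\label{eq:one-cell}
 \area\bigl(Y\cap\Psi(B)\bigr)
 \ge\Bigl(\frac12-o(1)\Bigr)\frac{m^2}{36}\,\pi\rho^2
 \ge10^{-6}\,\frac{\pi\varrho^2}{q^2}.
\end{equation}

For $0\le j<q$, the iterate $F^j$ maps $\Psi(B-jL)$ univalently onto $\Psi(B)$.
By \eqref{eq:rotation}, its derivative has modulus $1+o(1)$, and $\Psi(B-jL)$ lies within $\varrho/(5q)$ of $\omega^{-j}\Psi(s_\varrho)$.
Since $Y$ is invariant, \eqref{eq:one-cell} holds for each of these $q$ sets, up to a factor $1+o(1)$.

Take all radii $\varrho=e^{-i/q}\in[r_1,r_2]$ with $i\in\Z$.
Divide the annulus $\bigl|\log(|\zeta|/\varrho)\bigr|<1/(2q)$ into $q$ equal polar cells centered at the points $\omega^{-j}\Psi(s_\varrho)$.
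Each cell has area $(2\pi+o(1))\varrho^2/q^2$ and contains the corresponding set $\Psi(B-jL)$.
Hence $Y$ has density at least $10^{-7}$ in every cell.
The cells are disjoint, have diameter $O(1/q)$, and cover $D'$ up to a null set.
It follows that $\dens(Y,D')\ge10^{-7}-o(1)$.

Since $\area(D')=\area(D)/16$, the proposition holds with $\delta_1=10^{-7}/16$.
\end{proof}

\section{Ergodicity: proof of Theorem~\ref{thm:main}}\label{sec:main}

We first state the conclusion at a single level.
Put $\delta_0=\delta_1/8$.

\begin{theorem}\label{thm:one-level}
For every hyperbolic component $W$ and all $C,\eta>0$ there is an integer $Q$ with the following property.
Let $p/q\in\A_C$, $q\ge Q$ and $c\in\Limb_W(p/q)$, and suppose that $f_c$ has no attracting or parabolic cycle.
Then there is a finite family $\mathcal S$ of round disks such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each disk has diameter at most $\eta$, and $\area(K_c\setminus\bigcup\mathcal S)<\eta$;
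\item for every invariant set $X$, one of the two sets $X$ and $\C\setminus X$ has density at least $\delta_0$ in every disk of $\mathcal S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Otherwise there is a sequence of counterexamples $c_k$ with $q_k\to\infty$.
Pass to a subsequence as in Section~\ref{sec:return}, and keep its notation.

By Lemma~\ref{lem:null}, almost every $z\in K_{c_*}$ has an iterate $f_{c_*}^i(z)\in\Delta$.
Apart from a countable set of such points, the map $T=\varphi^{-1}\circ f_{c_*}^i$ is univalent near $z$ and satisfies $T(z)\ne0$.
Every sufficiently small round disk $S$ about $z$ then has the following properties.
The map $T$ is univalent near $\overline S$, with values in $\D\setminus\{0\}$, and
\[
 \max_{\overline S}|T'|^2<2\min_{\overline S}|T'|^2.
\]
Moreover, $T(S)$ compactly contains a round disk $D_S$ with $\area(D_S)>\area(T(S))/2$.

Vitali's covering theorem gives a finite family $\mathcal S$ of such disks, of diameter at most $\eta$, which covers $K_{c_*}$ up to area $\eta/2$.
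By \eqref{eq:usc}, it satisfies (i) for $c_k$ when $k$ is large.
Choose $r_*<1$ so that $\D_{r_*}$ contains all the sets $T(\overline S)$, $S\in\mathcal S$.

Since $c_k$ is a counterexample, (ii) fails for some invariant set $X_k$.
Replacing $X_k$ by its complement if necessary, we may assume that $\tau(X_k)\ge1/2$.
Along a subsequence, one fixed disk $S\in\mathcal S$ satisfies
\[
 \dens(X_k,S)<\delta_0.
\]
The maps $T_k=\varphi_k^{-1}\circ f_{c_k}^i$ converge to $T$ near $\overline S$.
For large $k$ they have the properties just listed, with the same disk $D_S$.
Invariance gives $X_k\cap S=T_k^{-1}(\varphi_k^{-1}(X_k))\cap S$.
By change of variables and Proposition~\ref{prop:density},
\[
 \dens(X_k,S)\ge\frac14\dens\bigl(\varphi_k^{-1}(X_k),D_S\bigr)\ge\frac{\delta_1}4-o(1).
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $W$ of period $n$, let $Q(W,C)$ be the integer of Theorem~\ref{thm:one-level} with $\eta=1/n$.
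Let $c$ satisfy the hypothesis.
There are finitely many hyperbolic components of each period, so the periods $n_j$ of the $W_j$ tend to infinity.

If $f_c$ has an attracting or parabolic cycle, then $J_c$ has zero area and there is nothing to prove.
Otherwise Theorem~\ref{thm:one-level} provides families $\mathcal S_j$ with $\eta=1/n_j$.

Let $E\subset J_c$ be any measurable set of positive area.
By the Lebesgue density theorem, there are $\eta_0>0$ and a subset $E_0\subset E$ of positive area such that
\[
 \dens(E,S)>1-\delta_0
\]
for every round disk $S$ of diameter at most $\eta_0$ that meets $E_0$.
For large $j$, property (i) implies that some disk of $\mathcal S_j$ meets $E_0$.
Hence, for every large $j$, the set $E$ has density greater than $1-\delta_0$ in some disk of $\mathcal S_j$.

Suppose that $X\subset J_c$ is invariant and that both $X$ and $J_c\setminus X$ have positive area.
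Apply the preceding paragraph to each of them, with the same large $j$.
We obtain one disk of $\mathcal S_j$ in which $\C\setminus X$ has density less than $\delta_0$, and another in which $X$ has density less than $\delta_0$.
This contradicts (ii).
\end{proof}

\section{Application: Julia sets of positive area}\label{sec:application}

We recall what the construction of Buff and Ch\'eritat \cite[Section~3]{BC} provides.
It produces, inductively, hyperbolic components $W_j$ and Siegel parameters $c_j=c_{W_j}(\theta_j)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The component $W_0$ is the main cardioid, and each $\theta_j$ has bounded type.
\item The component $W_{j+1}$ is the satellite attached to $W_j$ at a convergent $p_j/q_j$ of $\theta_j$.
Once $c_j$ has been chosen, this convergent may be taken of arbitrarily high order.
\item There is $a>0$ such that $\area(K_{c_j})\ge a$ for every $j$.
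\end{enumerate}
The parameters converge to an infinitely satellite renormalizable parameter $c$ with relative periods $q_j$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
At the $j$th step choose $C_j$ so that $\theta_j\in\A_{C_j}$, which is possible by (a).
All convergents of $\theta_j$ then belong to $\A_{C_j}$.
By (b), we may require that
\[
 q_j\ge\max\{j,\ Q(W_j,C_j)\}.
\]
The closed limb $\Limb_{W_j}(p_j/q_j)$ contains $c_i$ for all $i>j$, and hence contains $c$.
Theorem~\ref{thm:main} shows that $f_c$ is ergodic.

By (c) and \eqref{eq:usc}, we have $\area(K_c)\ge a$.
An infinitely renormalizable quadratic polynomial has no bounded Fatou component, so $J_c=K_c$.
Thus $J_c$ has positive area.
\end{proof}

\end{document}
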